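\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\pis}{\mathbf{PIS}}
\newcommand{\nis}{\mathbf{NIS}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\F}{\mathfrak{F}_{\mathbf V}}
\newcommand{\Dn}{\mathsf{Dn}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\let\le\leqslant
\let\ge\geqslant
\let\emptyset\varnothing

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[A sharp Diego Theorem for several nuclei]{A sharp form of Diego's Theorem for implicative semilattices with several nuclei}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a variety of implicative semilattices with finitely many nuclei, or just prenuclei, defined by implication-free identities is locally finite iff its free cyclic algebra is finite. This generalizes Diego's Theorem and its extension to one nucleus. The condition is decidable for finite sets of identities, and we find the exact level of the Ackermann hierarchy at which the free algebras grow. For $k$ commuting nuclei, the free $n$-generated algebra has $2\uparrow^{k+2}(n+O(1))$ elements. We also show that the criterion fails for arbitrary identities, already for two nuclei.
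\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By Diego's Theorem \cite{Die66}, every finitely generated implicative semilattice is finite. G.~Bezhanishvili, N.~Bezhanishvili, Carai, Gabelaia, Ghilardi, and Jibladze \cite{BBC} proved that the same holds after a nucleus is added to the signature. We determine how far this extends to several operators, and how large the free algebras are. By a \emph{prenucleus} we mean a unary operation $j$ such that
\begin{itemize}
\item[(1)] $x\le jx$,
\item[(2)] $j(x\wedge y)=jx\wedge jy$.
\end{itemize}
A \emph{nucleus} is an idempotent prenucleus. Nuclei interpret the modality of Lax Logic \cite{FM97,Gol81}. Prenuclei appear as soon as there are two of them, since a composite of nuclei need not be idempotent.

Let $\pis_k$ be the variety of implicative semilattices with prenuclei $j_1,\dots,j_k$, and let $\nis_k$ be the subvariety in which all of them are nuclei. We call a subvariety $\V$ of $\pis_k$ \emph{positive} if it is defined, relative to $\pis_k$, by identities not involving $\to$. A positive variety is \emph{regular} if it contains the two-element algebra in which every $j_a$ is the identity map. For instance, any set of equations or inequalities between composites of the $j_a$ defines a regular variety.

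We write $\F(n)$ for the free $n$-generated algebra of $\V$. To measure its size, put
\[
T_0(m)=2m,\qquad T_{e+1}(m)=T_e^{\,m}(1),
\]
where superscripts on functions denote iteration. Thus $T_1(m)=2^m$, $T_2$ is the tower function, and $T_e(m)=2\uparrow^e m$ in Knuth's notation. To each nontrivial positive variety we attach a \emph{depth} $d(\V)\in\{0,\dots,2^k-1\}\cup\{\infty\}$, defined by walks in certain graphs on the subsets of $\{1,\dots,k\}$.

\begin{theorem}\label{thm:main}
For a nontrivial positive variety $\V\subseteq\pis_k$ the following are equivalent:
\begin{enumerate}
\item $\V$ is locally finite,
\item $\F(1)$ is finite,
\item $d=d(\V)$ is finite.
\end{enumerate}
If they hold, there is a constant $c$ such that for all $n\ge1$,
\[
T_{d+2}(n-1)\le|\F(n)|\le
\begin{cases}
T_{d+2}(n+c)&\text{if $\V$ is regular},\\
T_{d+2}^{\,c}(n)&\text{in general}.
\end{cases}
\]
\end{theorem}

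The following results complete the picture.
\begin{itemize}
\item The variety with $k$ commuting nuclei has depth $k$. So it is locally finite, and $|\F(n)|=T_{k+2}(n+O(1))$. In particular, free nuclear implicative semilattices grow like the iterated tower function $T_3$.
\item Local finiteness already follows from $j_bj_ax\le j_aj_bx$ for all $a<b$. These inequalities between nuclei give the largest finite depth, $2^k-1$.
\item Local finiteness is decidable for finitely based positive varieties.
\item Neither hypothesis can be dropped. The bound $T_{d+2}(n+c)$ fails without regularity. Without positivity, for every $n$ there is a variety $\V\subseteq\nis_2$ that is not locally finite although $\F(n)$ is finite.
\end{itemize}
We make no attempt to find the least constant $c$ in either bound.

The closest earlier work is \cite{BBC}, where $\nis_1$ is shown to be locally finite, with no estimate for the growth of its free algebras. We use two ideas from \cite[Sec.~6]{BBC}. Lemma~\ref{lem:generated} extends the necessity half of the Coloring Theorem proved there, and we bound the length of a chain by assigning distinct witnesses to its points. The new ingredients are the depth, a nested iteration of that counting argument, and a construction which matches it from below. Our proof assumes neither Diego's Theorem nor the finite model property.

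For free implicative semilattices without operators see \cite{Koh81} and the recent paper \cite{KS26}. Diego's argument applies to Fregean varieties in which removing the coatom of a subdirectly irreducible algebra leaves a subalgebra \cite[Thm.~4.1]{Slo}, but this hypothesis fails for one nucleus. The equivalence of (1) and (2) is analogous to Maksimova's criterion for transitive modal logics \cite{Mak75}. Our counterexample is analogous to the result of Hyttinen, Martins, Moraschini, and Quadrellaro \cite{HMMQ,HQ} that no fixed number of generators detects local finiteness of varieties of Heyting algebras.

Section~\ref{sec:alg} reduces the problem to finite algebras. Section~\ref{sec:frames} describes their duals and defines the depth. The upper bounds are proved in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}. Section~\ref{sec:bounded} treats the bounded case, Section~\ref{sec:counter} contains the counterexample, and Section~\ref{sec:examples} computes the depth in examples.

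\section{Implicative semilattices with prenuclei}\label{sec:alg}

An \emph{implicative semilattice} is a meet-semilattice with top $1$ and an operation $\to$ such that $x\wedge y\le z$ iff $x\le y\to z$. Its congruences correspond to its filters, and if it is finite, then it is a Heyting algebra (see \cite{Koh81}). For a prenucleus $j$ we have
\[
(x\to y)\wedge jx\le j(x\to y)\wedge jx\le jy,
\]
so $x\to y\le jx\to jy$. Hence congruences of algebras in $\pis_k$ also correspond to filters.

We fix $k\ge 0$ and call the elements of $[k]=\{1,\dots,k\}$ \emph{letters}. For $K\subseteq[k]$, let $K^*$ be the set of words over $K$, including the empty word $\epsilon$. For $w=a_1\cdots a_l$ put $j_w=j_{a_1}\cdots j_{a_l}$.

\begin{lemma}
Every positive variety is defined, relative to $\pis_k$, by inequalities of the form
\begin{equation}\label{eq:axiom}\tag{$\dagger$}
j_{w_1}x\wedge\dots\wedge j_{w_s}x\le j_wx\qquad(s\ge0).
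\end{equation}
\end{lemma}

\begin{proof}
Prenuclei preserve finite meets, so every $\to$-free term equals a finite meet of terms $j_wx$ with $x$ a variable. Thus a $\to$-free identity amounts to finitely many inequalities $t\le j_wx$, where $t$ is such a meet. By monotonicity, substituting $1$ for the variables other than $x$ gives an equivalent inequality.
\end{proof}

For a positive variety we fix such a set of inequalities and call them its \emph{axioms}. The next lemma, whose proof uses only standard arguments, lets us disregard infinite algebras.

\begin{lemma}\label{lem:finite}
Let $\V$ be any subvariety of $\pis_k$. If all finite $n$-generated algebras of $\V$ have at most $N$ elements, then $|\F(n)|\le N$.
\end{lemma}

\begin{proof}
The signature is finite, so $\mathfrak F=\F(n)$ has only finitely many congruences of finite index. Let $\theta$ be the least one, and choose a representative in each class. Let $\theta'$ be generated by the pairs that equate each generator, the constant $1$, and each value of a basic operation at representatives with its own representative. Then $\theta'\subseteq\theta$, and every element is $\theta'$-equivalent to a representative. So $\theta=\theta'$ is finitely generated, and its filter is generated by one element $z$.

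Suppose $z\ne1$, and let $\Psi$ be maximal among the filters omitting $z$. Every nontrivial filter of $\mathfrak F/\Psi$ contains the image $\bar z$ of $z$, so every element other than $1$ is below $\bar z$. Factoring by the filter $\{\bar z,1\}$ therefore identifies only these two elements. The result is a quotient of $\mathfrak F/\theta$, so $\mathfrak F/\Psi$ is finite. The choice of $\theta$ now gives $z\in\Psi$, a contradiction. Thus $z=1$ and $\mathfrak F$ is finite.
\end{proof}

\section{Frames, links, and depth}\label{sec:frames}

We use the familiar relational semantics for a box operator whose relation is contained in the order (compare \cite{Gol81}).

\begin{definition}
A \emph{frame} is a poset $X$ with relations $R_a\subseteq{\le}$, $a\in[k]$, such that $x'\le x\mathrel{R_a}y\le y'$ implies $x'\mathrel{R_a}y'$. The \emph{type} of a point $x$ is $\{a\mid x\mathrel{R_a}x\}$. The frame is \emph{supported on} $K\subseteq[k]$ if $R_a=\emptyset$ for all $a\notin K$.
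\end{definition}

Subsets of a frame, such as the intervals $[x,y]$, are frames under the induced relations. It is convenient to replace upsets by their complements. The downsets of $X$, ordered by \emph{reverse} inclusion, form an algebra $\Dn(X)\in\pis_k$ in which
\[
1=\emptyset,\quad D\wedge E=D\cup E,\quad D\to E=\dn(E\setminus D),\quad j_aD=R_a^{-1}(D).
\]
For a downset $D$ and any $S\subseteq X$ we have
\begin{equation}\label{eq:imp}
D\to\dn S=\dn(S\setminus D).
\end{equation}
If $U$ is an upset, then $D\mapsto D\cap U$ is a homomorphism of $\Dn(X)$ onto $\Dn(U)$.

Every finite algebra of $\pis_k$ has the form $\Dn(X)$. Indeed, its implicative semilattice reduct has this form by the representation of finite Heyting algebras. Each $j_a$ preserves finite unions and satisfies $j_aD\subseteq D$, so we can put $x\mathrel{R_a}y$ iff $x\in j_a(\dn y)$. We call $X$ a \emph{$\V$-frame} if $\Dn(X)\in\V$, and \emph{$n$-generated} if $\Dn(X)$ is generated by $n$ elements.

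Let $R_\epsilon={\le}$, and let $x\mathrel{R_{aw}}y$ mean that $x\mathrel{R_a}z\mathrel{R_w}y$ for some $z$. Then $j_wD=R_w^{-1}(D)$. Testing on principal downsets shows that \eqref{eq:axiom} holds in $\Dn(X)$ iff
\begin{equation}\label{eq:corr}
R_w\subseteq R_{w_1}\cup\dots\cup R_{w_s}.
\end{equation}

\begin{definition}
Let $\V$ be positive. A set $K\subseteq[k]$ is \emph{admissible} if the one-point frame of type $K$ is a $\V$-frame. Equivalently, for every axiom \eqref{eq:axiom} with $w\in K^*$, some $w_i$ lies in $K^*$.
\end{definition}

Thus $\V$ is regular iff $[k]$ is admissible.

\begin{lemma}\label{lem:local}
Let $\V$ be positive.
\begin{enumerate}
\item A convex subset of a $\V$-frame is a $\V$-frame.
\item Let $X$ be supported on an admissible set $K$. If each interval of $X$ is a $\V$-frame or contains a point of type $K$, then $X$ is a $\V$-frame.
\end{enumerate}
\end{lemma}

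\begin{proof}
Whether $x\mathrel{R_w}y$ holds depends only on $[x,y]$, so (1) follows from \eqref{eq:corr}. For (2), it remains to check \eqref{eq:corr} at a pair $(x,y)$ such that $[x,y]$ contains a point of type $K$. For this pair, $x\mathrel{R_v}y$ iff $v\in K^*$, and admissibility applies.
\end{proof}

By (1), types of points in $\V$-frames are admissible. By Lemma~\ref{lem:finite}, a nontrivial positive variety has a nonempty finite frame, and hence an admissible set.

\begin{definition}
A \emph{link} is a finite frame with a least point $x$ (its \emph{bottom}) and a greatest point $y\ne x$ (its \emph{top}) such that
\[
R_a\setminus\{(x,x)\}=\{(x,y)\}
\]
for some $a$, which we call a \emph{letter of the link}. A \emph{linked sequence of length $l$} in a frame is a chain $x_0<\dots<x_l$ in which each $[x_{i-1},x_i]$ is a link.
\end{definition}

If an interval $[x,y]$ of a frame is a link with letter $a$, then $x\in\max R_a^{-1}(y)$, and $a$ does not belong to the type of $y$.

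\begin{definition}
Let $\V$ be nontrivial and positive. For admissible $K$, let $\Gamma_K$ be the directed graph on the admissible subsets of $K$ that has an edge from $I$ to $J$ iff some link is a $\V$-frame supported on $K$ with bottom of type $I$ and top of type $J$. Loops are allowed. The \emph{depth} $d(\V)$ is the supremum of the numbers of edges in directed walks in the graphs $\Gamma_K$.
\end{definition}

The depth is finite iff all $\Gamma_K$ are acyclic, and then it is at most $2^k-1$. In a $\V$-frame supported on an admissible set $K$, the types along a linked sequence form a walk in $\Gamma_K$.

\section{Local finiteness and upper bounds}\label{sec:upper}

Diego's proof rests on the fact that $\wedge$ and $\to$ cannot produce the coatom of a subdirectly irreducible algebra from other elements. A prenucleus can produce it. The first part of the next lemma shows that this requires a link.

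\begin{lemma}\label{lem:generated}
Let $X$ be a finite frame such that $D_1,\dots,D_n$ generate $\Dn(X)$.
\begin{enumerate}
\item Every $x\in X$ is maximal in some $D_i$ or is the bottom of a link $[x,y]$.
\item A point $x$ is determined by $\{i\mid x\in D_i\}$, its type, and the sets $\up x\setminus\{x\}$ and $R_a(x)\setminus\{x\}$ for $a\in[k]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The family $\{D\mid x\notin\max D\}$ contains $\emptyset$ and is closed under $\cup$ and, by \eqref{eq:imp}, under $\to$. It omits $\dn x$. So if it contains all $D_i$, it is not closed under some $j_a$. Take $D$ with $x\notin\max D$ and $x\in\max R_a^{-1}(D)$. Then $x$ is $R_a$-related to a maximal point of $D$, which differs from $x$. We can therefore choose $y$ minimal in $(R_a(x)\cap D)\setminus\{x\}$. If $u\mathrel{R_a}v$ in $[x,y]$, then $v\in D$. So $u=x$ by maximality of $x$, and $v\in\{x,y\}$ by minimality of $y$. Thus $[x,y]$ is a link.

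(2) Suppose that these data agree for $x$ and $y$. By the definitions of the operations, the downsets containing both or neither of $x,y$ form a subalgebra. It contains all $D_i$, hence also $\dn x$ and $\dn y$. So $x=y$.
\end{proof}

For an upset $W$ of $X$ let $W^+=W\cup\max(X\setminus W)$. Define
\[
H_0(m)=2^{(2k+3)m},\qquad H_{i+1}(m)=H_i^{\,kH_0(m)+1}(m).
\]

\begin{lemma}[Counting Lemma]\label{lem:count}
Let $X$ be a finite $n$-generated frame, $U$ an upset, and $m\ge\max\{|U|,n,2\}$. Suppose that each point of $X\setminus U$ is given a rank in $\{0,\dots,d\}$ so that
\begin{enumerate}
\item every point of positive rank is the bottom of a link whose top is in $U$ or has smaller rank,
\item every chain in $X\setminus U^+$ has at most $h$ points of rank $0$.
\end{enumerate}
Then $|X|\le H_d^{\,h+1}(m)$.
\end{lemma}

\begin{proof}
For an upset $W\supseteq U$ and $0\le r\le d$ put
\[
\Phi_r(W)=\{x\mid\text{all points of $\up x\setminus W^+$ have rank greater than $r$}\}.
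\]
This is an upset containing $W^+$. For $t\ge1$ we claim:
\begin{itemize}
\item[$(*)$] If $x\notin\Phi_r^t(W)$, then $\up x\setminus W^+$ contains a chain of $t$ points of rank at most $r$.
\end{itemize}
Indeed, let $Z=\Phi_r^{t-1}(W)$. There is $x'\ge x$ of rank at most $r$ with $x'\notin Z^+$, and $Z^+\supseteq W^+$. This settles $t=1$. For $t>1$, choose $x''>x'$ outside $Z$, which is possible as $x'\notin Z^+$, and apply induction to $x''$.

Next we show, by downward induction on $r$, that
\begin{equation}\label{eq:phi}
|\Phi_r(W)|\le H_{d-r}(p)\quad\text{whenever } p\ge\max\{|W|,n,2\}.
\end{equation}
We have $\Phi_d(W)=W^+$. All strict upper bounds of a point of $W^+$ lie in $W$, so Lemma~\ref{lem:generated}(2) gives
\[
|W^+|\le p+2^{n+k+(k+1)p}\le H_0(p).
\]
Assume \eqref{eq:phi} for some $r\ge1$ and all $W$. Let $x\in\Phi_{r-1}(W)$, and let $z\in\up x\setminus W^+$ have rank at most $r$. Then $z$ has rank exactly $r$. The top $y$ of the link provided by (1) is above $x$, so it must lie in $W^+$. Thus $z\in\max R_a^{-1}(y)$ for some $(a,y)\in[k]\times W^+$. Distinct points of a chain give distinct pairs $(a,y)$. By $(*)$,
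\[
\Phi_{r-1}(W)\subseteq\Phi_r^{\,kH_0(p)+1}(W),
\]
and \eqref{eq:phi} follows for $r-1$.

Finally, (2) and $(*)$ give $X=\Phi_0^{h+1}(U)$. Now apply \eqref{eq:phi} $h+1$ times.
\end{proof}

To estimate $H_d$ we use the elementary facts that $T_e$ is strictly increasing, that $2m\le T_e(m)\le T_{e+1}(m)$, and that $T_e^{\,t}(T_{e+1}(m))=T_{e+1}(m+t)$. Let $f$ be a monotone function on the integers $m\ge2$ with $f(m)\ge m$. We say that $f$ has \emph{order} $e\ge1$ if $f\le T_e\circ T_{e-1}^{\,c}$ for some constant $c$.

\begin{lemma}\label{lem:arith}
Let $f$ have order $e$.
\begin{enumerate}
\item The function $m\mapsto mf(m)$ has order $e$.
\item There is $c'$ with $f^t(m)\le T_{e+1}(m+t+c')$ for all $m\ge2$ and $t\ge0$.
\end{enumerate}
Moreover, $H_d$ has order $d+1$.
\end{lemma}

\begin{proof}
Let $c$ be as in the definition, and put $p=T_{e-1}^{\,c}(m)\ge m$. Then
\[
mf(m)\le T_{e-1}^{\,m}(T_e(p))=T_e(p+m)\le T_e(T_{e-1}(p)),
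\]
which is (1). For (2), let $g=T_{e-1}^{\,2c}$. Since $T_{e-1}(q)\ge q+2$ for $q\ge2$, we have $g(f(m))\le T_e(p+2c)\le T_e(g(m))$. Therefore,
\[
f^t(m)\le g(f^t(m))\le T_e^{\,t}(g(m))\le T_e^{\,t+2c}(m)\le T_{e+1}(m+t+2c).
\]
Clearly $H_0$ has order $1$. If $H_i$ has order $i+1$, then (2) gives
\[
H_{i+1}(m)\le T_{i+2}(m+kH_0(m)+1+c').
\]
The argument on the right is bounded by a fixed iterate of $T_1$, and hence of $T_{i+1}$. So $H_{i+1}$ has order $i+2$.
\end{proof}

Our first upper bound does not require positivity.

\begin{theorem}\label{thm:regular}
Let $\V$ be a subvariety of $\pis_k$ such that all linked sequences in finite $\V$-frames have length at most $d$. Then $|\F(n)|\le T_{d+2}(n+c)$, where $c$ depends only on $k$ and $d$. In particular, this holds if $\V$ is regular of depth $d$.
\end{theorem}

\begin{proof}
Let $f(m)=mH_d(m)$ and $m_n=f^n(2)$, so that $m_n\ge n+2$. We show by induction on $n$ that $(n+1)|X|\le m_n$ for every finite $n$-generated $\V$-frame $X$. If $n=0$, then $X$ is empty.

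Let $n\ge1$ and let $D_1,\dots,D_n$ generate $\Dn(X)$. Restriction to the upset $X\setminus D_i$ sends $D_i$ to the constant $1$, so this upset is an $(n-1)$-generated $\V$-frame. Hence $U=\bigcup_i(X\setminus D_i)$ has at most $m_{n-1}$ points.

Let the rank of $x\in X\setminus U$ be the largest length of a linked sequence in $X$ starting at $x$. Condition (1) of the Counting Lemma is clear. By Lemma~\ref{lem:generated}(1), a point of rank $0$ is maximal in some $D_i$. Since $X\setminus U\subseteq D_i$, it belongs to $U^+$. So condition (2) holds with $h=0$, and
\[
(n+1)|X|\le m_{n-1}H_d(m_{n-1})=m_n.
\]
By Lemmas~\ref{lem:finite} and~\ref{lem:arith}, $|\F(n)|\le2^{m_n}\le m_{n+1}\le T_{d+2}(n+c)$.
\end{proof}

If $\V$ is not regular, a $\V$-frame need not be supported on an admissible set. We will cut it into boundedly many pieces that are.

\begin{lemma}\label{lem:words}
Let $\V$ be positive, and suppose that $J\subseteq[k]$ is contained in no admissible set. Then there is $w_J\in J^*$ such that $R_{w_J}=\emptyset$ in all finite $\V$-frames.
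\end{lemma}

\begin{proof}
Let $\Lambda$ be the set of words $v$ such that $R_v\ne\emptyset$ in some finite $\V$-frame. It is closed under deleting letters, because $R_a\subseteq{\le}$. Suppose $J^*\subseteq\Lambda$, and take $K\supseteq J$ maximal with $K^*\subseteq\Lambda$. We reach a contradiction by showing that $K$ is admissible.

Consider an axiom \eqref{eq:axiom} with $w\in K^*$, and let the word $v$ list the letters of $K$. For each $N$ we have $(vw)^{sN+1}\in\Lambda$. By \eqref{eq:corr}, $s\ge1$, and we can replace each copy of $w$ by one of $w_1,\dots,w_s$ so as to remain in $\Lambda$. Hence $(vw_i)^N\in\Lambda$ for some $i$. One index $i$ works for infinitely many $N$. Then $\Lambda$ contains every word in the letters of $vw_i$, and maximality of $K$ gives $w_i\in K^*$.
\end{proof}

\begin{theorem}\label{thm:general}
If $\V$ is positive of finite depth $d$, then there is $c$ such that $|\F(n)|\le T_{d+2}^{\,c}(n)$ for all $n\ge1$.
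\end{theorem}

\begin{proof}
Let $\Sigma$ be the finite set consisting of $\epsilon$ and all suffixes of the words $w_J$, including these words themselves. Let $X$ be a finite $n$-generated $\V$-frame, and put
\[
\sigma(x)=\{v\in\Sigma\mid R_v(x)\ne\emptyset\}.
\]
If $x\le y$, then $\sigma(y)\subseteq\sigma(x)$. List the nonempty fibers of $\sigma$ as $Y_1,\dots,Y_q$ in nondecreasing order of $|\sigma(x)|$. Then $q\le2^{|\Sigma|}$, each $Y_i$ is convex, and each $U_i=Y_1\cup\dots\cup Y_i$ is an upset. Put $U_0=\emptyset$.

Fix $i$, let $\tau$ be the value of $\sigma$ on $Y_i$, and let $J=\{a\mid R_a\cap Y_i^2\ne\emptyset\}$. We have $\epsilon\in\tau$. If $v\in\tau$, $a\in J$, and $av\in\Sigma$, then $av\in\tau$. If $J$ were contained in no admissible set, induction on suffixes would give $w_J\in\tau$, which is impossible. So $Y_i$ is a $\V$-frame supported on an admissible set, and its linked sequences have length at most $d$.

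We apply the Counting Lemma to the $n$-generated frame $U_i$ and its upset $U_{i-1}$. Let $m\ge\max\{|U_{i-1}|,n,2\}$, and let the rank of $x\in Y_i$ be the largest length of a linked sequence in $Y_i$ starting at $x$. By Lemma~\ref{lem:generated}(1), a point of rank $0$ is maximal in a generator or in a set $R_a^{-1}(y)$ with $y\in U_{i-1}$. A chain has at most $n+km\le(k+1)m$ such points. By Lemma~\ref{lem:arith},
\[
|U_i|\le H_d^{\,(k+1)m+1}(m)\le T_{d+2}((k+2)m+c_1)\le T_{d+2}^{\,c_2}(m),
\]
where $c_1,c_2$ depend only on $k$ and $d$. Iterating this at most $2^{|\Sigma|}$ times bounds $|X|$, and hence $2^{|X|}$, by a fixed iterate of $T_{d+2}$ at $n$. Lemma~\ref{lem:finite} finishes the proof.
\end{proof}

\section{Lower bounds and proof of the main theorem}\label{sec:lower}

Let $\V$ be positive, let $K$ be admissible, and suppose that $\Gamma_K$ has a walk $I_0,I_1,\dots,I_l$. We call a point of type $K$ \emph{full}.

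We may assume that $I_0=K$. Otherwise, take the two-element chain $x<y$ supported on $K$ in which $x$ is full and $y$ has type $I_0$. It is a link for any letter in $K\setminus I_0$, and it is a $\V$-frame by Lemma~\ref{lem:local}(2). So we can put $K$ in front of the walk and drop its last vertex.

For $1\le r\le l$, fix a link $G_r$ witnessing the edge from $I_{r-1}$ to $I_r$. Its letter belongs to $K\setminus I_r$, so $I_r\ne K$.

\begin{definition}\label{def:steps}
We build finite frames from the empty frame by \emph{steps}. A step of \emph{level} $r\in\{0,\dots,l\}$ uses a set $P$ of old points. For each $\alpha\subseteq P$ it creates a point $x_\alpha$ of type $I_r$ and a full point $x'_\alpha$, the \emph{companion} of $x_\alpha$, with the same strict upper bounds as $x_\alpha$. These are the \emph{principal points} of the step. If $r=0$, we take $x'_\alpha=x_\alpha$ and call this point a \emph{marker}. If $r>0$, we call $x_\alpha$ an \emph{anchor of level $r$}. The set $P$ must be an antichain of markers, possibly empty. There are two kinds of steps.
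\begin{enumerate}
\item A \emph{free step} has level $l$. It puts $x_\alpha$ below the points of $\alpha$.
\item A \emph{step at $y$} requires a previously unused anchor $y$, of some level $r\ge1$, with $P\cap\up y=\emptyset$. The step has level $r-1$. Take a copy of $G_r$, identify its top with $y$, and replace its bottom by the pairwise incomparable copies $x_\alpha$. This gives copies $G^\alpha$ of $G_r$ which differ only in their bottoms. Put $x_\alpha$ below the points of $\alpha$, and put all new points below the companion $y'$ of $y$.
\end{enumerate}
In both cases we take the order so generated. The relations $R_a$ are the least ones that make a frame and contain the old relations, the relations of the copies $G^\alpha$, and the loops prescribed by the types of the principal points.
\end{definition}

\begin{lemma}\label{lem:steps}
At each step the following hold.
\begin{enumerate}
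\item The old frame is an upset of the new one, with unchanged relations. Unused anchors are minimal points.
\item In a step at $y$, the points strictly below $y$ are exactly the new points, and $[x_\alpha,y]=G^\alpha$ as frames.
\item The principal points of the step form an antichain, and $P\cap\up x_\alpha=P\cap\up x'_\alpha=\alpha$.
\item The new frame is a $\V$-frame supported on $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the number of steps.

(1) No old point is put below a new one. The only added generating pairs with an old source are loops at $y$, and these agree with the type of $y$. An old point above a new point lies above a marker, $y$, or $y'$. An anchor that remains unused is none of these, so it stays minimal. New anchors are minimal by construction.

(2) The statements about the order follow because $y$ was minimal. Any pair of $R_a$ within $G^\alpha$ comes from a generating pair within $G^\alpha$, so no relations are added there.

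(3) The new principal points are minimal. The set $P$ is an antichain, and in a step at $y$ it misses $\up y$. It also misses $\up y'$, since $y'$ is not a marker and has the same strict upper bounds as $y$.

(4) All generating pairs have letters in $K$. We check the condition of Lemma~\ref{lem:local}(2) for an interval $[z,v]$, where we may assume that $z$ is new and not full. In a free step, either $v=z$, which has admissible type, or $[z,v]$ contains a marker. In a step at $y$, either $[z,v]$ is an interval of some $G^\alpha$, or $v$ is old and different from $y$. In the latter case $[z,v]$ contains a marker or $y'$, because every strict upper bound of $y$ is above $y'$.
\end{proof}

Only free steps cost generators.

\begin{lemma}\label{lem:definable}
Let $X$ be built by finitely many steps, $n$ of which are free. Then some $n$-generated subalgebra $\mathfrak B$ of $\Dn(X)$ contains $\dn x$ for every principal point $x$ of every step.
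\end{lemma}

\begin{proof}
All downsets are taken in the final frame $X$. Let $\mathfrak B$ be generated by the sets $\dn Q$, where $Q$ is the set of principal points of a free step. Consider an arbitrary step, with set of principal points $Q$, and assume the claim for earlier steps.

We first show that $\dn Q\in\mathfrak B$. We may assume that this is a step at some $y$. Every point $z<y$ created at a later step belongs to $\dn Q$. To see this, note that $z<q\le y$, where $q$ is the anchor used at that later step, its companion, or a marker used there. We have $q\ne y$, since $y$ is not full and is used only once. So $q$ is a principal point strictly below $y$ and older than $z$. By Lemma~\ref{lem:steps}, either $q\in Q$, or $q$ was created after $Q$, and then $q\in\dn Q$ by induction.

Now let $a$ be the letter of the link used at $y$. Among $y$ and the points created in the step at $y$, exactly the members of $Q$ are $R_a$-related to $y$. Together with the previous paragraph this gives $\dn Q=j_a(\dn y)\in\mathfrak B$.

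Since $Q$ is an antichain, \eqref{eq:imp} shows that
\[
\mathcal Q=\{S\subseteq Q\mid\dn S\in\mathfrak B\}
\]
is a Boolean algebra of subsets of $Q$, and that it contains $Q\setminus D$ for every $D\in\mathfrak B$. By Lemma~\ref{lem:steps}(3), the downsets $D=\dn p$ with $p\in P$ separate points with different indices $\alpha$. For $D=j_b(\dn Q)$ we have $Q\cap D=\{x\in Q\mid x\mathrel{R_b}x\}$, so these downsets separate points of different types. Thus $\mathcal Q$ separates the points of $Q$, and so contains all singletons.
\end{proof}

\begin{lemma}\label{lem:grow}
Suppose that the frame built so far has an antichain $P$ of at least $m\ge0$ markers.
\begin{enumerate}
\item Let $y$ be an unused anchor of level $r$ with $P\cap\up y=\emptyset$. There is a sequence of steps, at $y$ and at anchors created along the way, whose last step creates at least $T_r(m)$ markers.
\item There is a sequence of steps, exactly one of them free, whose last step creates at least $T_{l+1}(m)$ markers.
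\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use induction on $r$. Make the step at $y$ with the set $P$. If $r=1$, it creates at least $2^m$ markers. If $r>1$, it creates at least $2^m\ge m+1$ anchors $x_\alpha$ of level $r-1$. Apply the inductive hypothesis first to $x_\emptyset$ and $P$, as Lemma~\ref{lem:steps}(3) allows. Then apply it to $m$ other anchors $x_\alpha$ in turn, each time with the markers just created. Each such anchor is still unused. It is also older than these markers, so none of them lies above it. The final number of markers is at least
\[
T_{r-1}^{\,m+1}(0)=T_{r-1}^{\,m}(1)=T_r(m).
\]

(2) Start with a free step using $P$, and argue as in (1) with $r=l+1$.
\end{proof}

\begin{theorem}\label{thm:lower}
If $\V$ is positive and $d(\V)\ge l$, then $|\F(1)|>l$, and $|\F(n)|\ge T_{l+2}(n-1)$ for all $n\ge1$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:steps}(4) and~\ref{lem:definable}, $|\F(n)|$ is at least the number of principal points in any construction with $n$ free steps. One free step followed by $l$ steps at successive anchors, all with $P=\emptyset$, gives at least $l+1$ principal points. Starting with $P=\emptyset$ and applying Lemma~\ref{lem:grow}(2) $n$ times gives at least $T_{l+1}^{\,n}(0)=T_{l+2}(n-1)$ markers.
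\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication (1)$\Rightarrow$(2) is trivial. Theorem~\ref{thm:lower} gives (2)$\Rightarrow$(3) and the lower bound. Theorems~\ref{thm:regular} and~\ref{thm:general} give (3)$\Rightarrow$(1) and the upper bounds.
\end{proof}

\begin{corollary}
Given $k$ and finitely many $\to$-free identities, it is decidable whether they define a locally finite subvariety of $\pis_k$.
\end{corollary}

\begin{proof}
Run two enumerations in parallel. The first goes through finite frames until it finds links forming a cycle in some $\Gamma_K$. The second goes through equational derivations until it finds a finite set of terms in $x$ that contains $x$ and is closed under the operations up to provable equality. The first stops iff the depth is infinite, and the second iff $\F(1)$ is finite. By Theorem~\ref{thm:main}, exactly one stops. (For the trivial variety it is the second.)
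\end{proof}

\section{Bounded case}\label{sec:bounded}

For $\V\subseteq\pis_k$, let $\V^\bot$ be the variety of algebras of $\V$ with a least element, named by a new constant $0$.

\begin{theorem}
Theorem~\ref{thm:main} remains true for $\V^\bot$ and its free algebras, with $d=d(\V)$.
\end{theorem}

\begin{proof}
Filters are subalgebras, so the meet of the generators is the least element of $\F(n)$. Also, an $n$-generated algebra of $\V^\bot$ is $(n+1)$-generated as an algebra of $\V$. Hence
\[
|\F(n)|\le|\mathfrak F_{\V^\bot}(n)|\le|\F(n+1)|,
\]
and the result follows.
\end{proof}

McKay's argument \cite{McK68} now gives the finite model property, as it does for one nucleus in \cite{BBC}.

\begin{corollary}
Let $\V$ be positive of finite depth. Every variety of Heyting algebras with $k$ prenuclei that is defined by the axioms of $\V$ and any further $\vee$-free identities is generated by its finite members.
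\end{corollary}

\begin{proof}
Suppose that an identity fails in an algebra of the variety. The values of its subterms and $0$ generate a finite subalgebra $B$ of the $\vee$-free reduct. Being finite, $B$ is a Heyting algebra, and it satisfies all the $\vee$-free axioms. If the original join of two elements of $B$ lies in $B$, then it is their join in $B$. So the identity fails in $B$.
\end{proof}

\section{Varieties that are not positive}\label{sec:counter}

It is natural to ask whether finiteness of the free cyclic algebra implies local finiteness for all subvarieties of $\pis_k$. The answer is no, and no fixed number of generators suffices.

\begin{theorem}
For every $n\ge1$ there is a variety $\V\subseteq\nis_2$ such that $\F(n)$ is finite and $\V$ is not locally finite.
\end{theorem}

\begin{proof}
Let $M$ be a set with $4^n+1$ elements, and let $L=\{e\subseteq M\mid|e|\le2\}$. Let $X$ consist of points $u_i$ and $x_{i,e}$ for $i\ge0$ and $e\in L$, with the order generated by
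\begin{align*}
x_{i+1,e}&<u_i&&\text{for all } e,\\
u_i&<x_{i,e}&&\text{if } |e|\ne1,\\
x_{i+1,e}&<x_{i,\{p\}}&&\text{if } p\in e\text{ or }e=\emptyset.
\end{align*}
We call $i$ the \emph{index} of $u_i$ and $x_{i,e}$. All points of index greater than $i$ lie below $u_i$, and $u_{i+1}$ lies below all points of index $i$.

For $a=1,2$, let $S_a$ consist of all $u_i$, all $x_{i,\emptyset}$, and all $x_{i,e}$ with $i\equiv a\pmod2$. Put $x\mathrel{R_a}y$ iff $[x,y]$ meets $S_a$. Then $j_aD=\dn(D\cap S_a)$ is a nucleus. Let $\V$ be the variety generated by $\Dn(X)$.

For $A\subseteq L$ write $[A]_i=\dn\{x_{i,e}\mid e\in A\}$. Call $A$ \emph{thin} if it is nonempty and consists of singletons, and for thin $A$ put
\[
A'=\{\emptyset\}\cup\{e\in L\mid\{p\}\in A\text{ for some }p\in e\}.
\]
Both nuclei fix $\dn u_i$, and $j_a$ fixes $[A]_i$ if $a\equiv i$. If $a\not\equiv i$ and $A$ is nonempty, then
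\begin{equation}\label{eq:cases}
j_a[A]_i=
\begin{cases}
[A']_{i+1}&\text{if $A$ is thin},\\
[\{\emptyset\}]_i&\text{if }\emptyset\in A,\\
\dn u_i&\text{otherwise}.
\end{cases}
\end{equation}

For $p\in M$ let $A_p=\{\{p\}\}$. Then $A_p'\setminus\bigcup_{q\ne p}A_q'=A_p$. By \eqref{eq:imp} and \eqref{eq:cases}, the finitely many downsets $[A_p]_0$ generate all $[A_p]_i$. So $\V$ is not locally finite.

Now take $n$ downsets, which we may assume to be nonempty. If $i$ is the least index occurring in one of them, then it has the form $[A]_i\cup[B]_{i+1}$ or $[A]_i\cup\dn u_i$. Altogether these expressions involve at most $2n$ subsets of $L$, and a set $Z$ of at most $2n$ indices. As $|M|>2^{2n}$, there are distinct $p,q\in M$ such that each of these subsets contains both or neither of $\{p\},\{q\}$. Define Boolean algebras $\mathcal C_0\supseteq\mathcal C_1\supseteq\mathcal C_2$ of subsets of $L$ as follows:
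\begin{itemize}
\item $A\in\mathcal C_0$ iff $A$ contains both or neither of $\{p\},\{q\}$;
\item $A\in\mathcal C_1$ iff $A$ contains all or none of $\{p\},\{q\},\{p,q\}$;
\item $A\in\mathcal C_2$ iff $A\in\mathcal C_1$ and, for each $r\ne p$, $A$ contains both or neither of $\{r\},\{p,r\}$.
\end{itemize}
All three contain $\{\emptyset\}$. If $A\in\mathcal C_0$ is thin, then $A'\in\mathcal C_1$. If $A\in\mathcal C_1$ is thin, then $\{p\},\{q\}\notin A$, so $A'\in\mathcal C_2$. No member of $\mathcal C_2$ is thin.

Let $\delta(i)=\min\{i-z\mid z\in Z,\ z\le i\}$, where $\min\emptyset=\infty$. Call a downset \emph{basic} if it is $\dn u_i$ or $[A]_i$ with $\delta(i)\le2$ and $A\in\mathcal C_{\delta(i)}$. There are at most $6n(2^{|L|}+1)$ basic downsets, and the given $n$ downsets are unions of them.

If $[A]_i$ is basic and $A$ is thin, then $\delta(i+1)\le\delta(i)+1\le2$ and $A'\in\mathcal C_{\delta(i)+1}$, so $[A']_{i+1}$ is basic. By \eqref{eq:cases}, the nuclei preserve basic downsets.

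Next let $D$ be basic and $\delta(i)\le2$. The set $B=\{e\mid x_{i,e}\in D\}$ is $\emptyset$ or $L$, unless $D=[B]_i$, or $D=[C]_{i-1}$ with $C$ thin and $B=C'$. In every case $B\in\mathcal C_{\delta(i)}$. So $D\to[A]_i=[A\setminus B]_i$ is basic for $A\in\mathcal C_{\delta(i)}$. Also $D\to\dn u_i$ is $\emptyset$ or $\dn u_i$. Thus $\to$ preserves basic downsets.

The laws $(x\wedge y)\to z=x\to(y\to z)$ and $x\to(y\wedge z)=(x\to y)\wedge(x\to z)$ now show that the unions of basic downsets form a subalgebra. Hence the $n$-generated subalgebras of $\Dn(X)$ have bounded size. The homomorphisms $\F(n)\to\Dn(X)$ therefore have only finitely many kernels, each of finite index. They separate the elements of $\F(n)$, so $\F(n)$ is finite.
\end{proof}

\section{Examples}\label{sec:examples}

For nuclei, the graphs $\Gamma_K$ can be read directly from the axioms. Let $I^*J^*$ be the set of words $uv$ with $u\in I^*$ and $v\in J^*$.

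\begin{proposition}\label{prop:nuclei}
Let $\V\subseteq\nis_k$ be positive, and let $I,J,K$ be admissible with $I,J\subseteq K$. Then $\Gamma_K$ has an edge from $I$ to $J$ iff $I\nsubseteq J$ and, for every axiom \eqref{eq:axiom} with $w\in I^*J^*$, some $w_i$ lies in $I^*J^*$.
\end{proposition}

\begin{proof}
In a $\nis_k$-frame we have $R_a=R_{aa}$. Let such a frame be a link with bottom $x$, top $y$, and letter $a$. Then $x\mathrel{R_a}z\mathrel{R_a}y$ for some $z$, and necessarily $z=x$. So $x$ is $R_a$-related to every point, and the link is $\{x,y\}$.

There is exactly one $\nis_k$-frame $x<y$ with types $I$ and $J$. In it, $x\mathrel{R_b}y$ iff $b\in I\cup J$, and hence $x\mathrel{R_v}y$ iff $v\in I^*J^*$. It is supported on $K$, and it is a link iff $I\nsubseteq J$. Now apply \eqref{eq:corr}.
\end{proof}

If $\V$ is regular, each $\Gamma_K$ is a subgraph of $\Gamma_{[k]}$, so only the latter matters.

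\begin{theorem}
For $E\subseteq[k]^2$, let $\V\subseteq\nis_k$ be defined by $j_bj_ax\le j_aj_bx$ for $(a,b)\in E$.
\begin{enumerate}
\item $\V$ is locally finite iff $E$ contains a strict linear order on $[k]$.
\item If $E$ is a strict linear order, then $d(\V)=2^k-1$.
\item If $E=[k]^2$, that is, if the nuclei commute, then $d(\V)=k$. Thus there is $c$ such that for all $n\ge1$,
\[
T_{k+2}(n-1)\le|\F(n)|\le T_{k+2}(n+c).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
All subsets of $[k]$ are admissible. We have $ab\in I^*J^*$ and $ba\notin I^*J^*$ exactly when $a\in I\setminus J$ and $b\in J\setminus I$. So there is an edge from $I$ to $J$ iff $I\setminus J\ne\emptyset$ and $E$ is disjoint from $(I\setminus J)\times(J\setminus I)$.

(1) For $a\ne b$ there is an edge from $\{a\}$ to $\{b\}$ iff $(a,b)\notin E$. If the graph is acyclic, choose a linear order $\prec$ such that $b\prec a$ for every such edge. Then ${\prec}\subseteq E$. Conversely, after renumbering, suppose that $E$ contains $<$. Along an edge, every member of $I\setminus J$ exceeds every member of $J\setminus I$. So $\nu(I)=\sum_{a\in I}2^{a-1}$ strictly decreases, and the graph is acyclic.

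(2) If $E={<}$, there is an edge from $I$ to $J$ whenever $\nu(J)=\nu(I)-1$. This gives a path through all $2^k$ vertices.

(3) Here there is an edge from $I$ to $J$ iff $J\subsetneq I$.
\end{proof}

The cases $k=0$ and $k=1$ of (3) are Diego's Theorem and the main theorem of \cite{BBC}, now with matching upper and lower bounds.

\begin{example}
It is not enough that the operators generate a finite monoid. Two nuclei with $j_1j_2j_1=j_2j_1j_2$ have at most six composites, counting the identity. However, neither $121$ nor $212$ belongs to $\{1\}^*\{2\}^*$ or to $\{2\}^*\{1\}^*$. By Proposition~\ref{prop:nuclei}, there are edges between $\{1\}$ and $\{2\}$ in both directions. So this variety is not locally finite.
\end{example}

\begin{example}
Idempotence cannot be weakened to $j^3=j^2$ in the theorem of \cite{BBC}. The chain $x<y$ with $R=\{(x,y)\}$ is a link satisfying this identity. It gives a loop at $\emptyset$ in $\Gamma_{\{1\}}$, so the free cyclic algebra is infinite.
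\end{example}

\begin{example}
Let $\V\subseteq\pis_1$ be defined by $j^px=1$, where $p\ge2$. Only $\emptyset$ is admissible, and no link is supported on it. So $d(\V)=0$ and $\V$ is locally finite. We show that
\[
|\F(n)|\ge T_2(T_2(n-1)),
\]
so the sharper upper bound in Theorem~\ref{thm:main} does require regularity.

Apply Definition~\ref{def:steps} with $K=\emptyset$ and $l=0$. After $n$ free steps we have a frame $Y$ with $R=\emptyset$ and an antichain of markers $y_1,\dots,y_m$, where $m=T_2(n-1)$. Let $P_0=\emptyset$. For $i=1,\dots,m$, add an antichain $P_i=\{x_\alpha\mid\alpha\subseteq P_{i-1}\}$ of new points, with $x_\alpha$ below $y_i$ and below the points of $\alpha$. Let $R$ be generated by the pairs $(x,y_i)$ with $x\in P_i$. Every pair in $R$ starts outside $Y$ and ends in $Y$, so $jjx=1$ holds.

We have $j(\dn y_i)=\dn P_i$. Hence the separation argument of Lemma~\ref{lem:definable} shows, by induction on $i$, that the $n$ generators coming from the free steps generate $\dn S$ for every $S\subseteq P_i$. Since $|P_m|=T_2(m-1)$, they generate at least $T_2(m)$ elements.
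\end{example}

\end{document}
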